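\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{\textbf{Moments and the strong-coupling exponent of a stochastic heat equation at first order in $1/d$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the strong-coupling KPZ exponent $\chi(d)$ in high dimension through a stochastic heat equation on $\R^d$ that is kicked by one-sided stable white noise.
(1) As $d\to\infty$, the moment Lyapunov exponents and the first correction to the mean-square displacement of the polymer are expressed through the volumes of one sequence of polytopes, which does not depend on the temperature.
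(2) These volumes satisfy an exact recursion.
(3) Our main result identifies the coefficient of $1/d$ in $\chi$. The running coefficient is bounded, and the only positive number to which it can converge is $2\kappa_*\approx0.745$. Here $\kappa_*$ is the first time at which the largest zero of $1/\Gamma$ becomes multiple under the heat flow. This differs from the values $1$, $7/8$ and $1/2$ conjectured by Kim--Kosterlitz, Oliveira and Wolf--Kert\'esz.
We do not prove that the running coefficient converges, and the limit $d\to\infty$ is taken before the large-scale limit.

\medskip\noindent
\textsl{Keywords}: stochastic heat equation; KPZ exponents; directed polymers; moments; $1/d$ expansion.

\noindent\textsl{Mathematics Subject Classification}: 60K37, 60K35, 82D60, 52B11.
\end{abstract}

\section{Introduction}

\subsection{Background.}
In dimension $d\ge3$, the stochastic heat equation (SHE) with multiplicative noise has a weak and a strong disorder phase. Moments are the main tool in the first. Wang \cite{Wang} showed that high moments grow exponentially well inside the $L^2$-regime, and estimated the order at which they stop being bounded. The sharpness of the transition was proved on the lattice by Junk and Lacoin \cite{JL}.

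In the strong disorder phase the central unknown is the growth exponent $\chi=\chi(d)$ of the KPZ class \cite{KPZ}. One expects the free energy $F_n$ to fluctuate like $n^{\chi}$ and the squared displacement of the polymer to grow like $n^{1+\chi}$. Moments should see the same exponent. By the replica scaling argument of Kardar and Zhang \cite{Kardar,Zhang}, the Lyapunov exponent $\gamma(q)=\lim n^{-1}\log\E e^{qF_n}$ should satisfy
\begin{equation}\label{KZ}
\gamma(q)-q\gamma'(0+)\approx \mathrm{const}\cdot q^{1/\chi}.
\end{equation}
The value of $\chi$ is known only for $d=1$. The best-known conjectures, $1/(d+2)$ \cite{KK}, $1/(2d+1)$ \cite{WK} and $7/(8d+13)$ \cite{Oli}, all behave like $c/d$, with three different constants $c$. This article computes the constant within the $1/d$ expansion, under a scaling assumption.

\subsection{Kicked stochastic heat equation.}
Fix an inverse temperature $\beta>1$ and write $\bar dx=(2\pi)^{-d/2}dx$. Let $\Pi_1,\Pi_2,\dots$ be independent Poisson processes on $\R^d\times\R$ with intensity $\bar dx\,e^{-E}dE$. A \emph{path} of length $n$ is a choice of one point $(x_k,E_k)\in\Pi_k$ for each $k\le n$. With $x_0=0$, set
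\[
\mathcal H=\sum_{k=1}^n\Bigl(E_k-\tfrac12|x_k-x_{k-1}|^2\Bigr),\qquad
Z_n=\sum_{\text{paths}}e^{\beta\mathcal H},\qquad F_n=\frac1\beta\log Z_n .
\]
The Gibbs average is denoted by $\langle\cdot\rangle_n$, and $\gamma_d(q)=\lim_n n^{-1}\log\E e^{qF_n}$ for $0<q<1$. Lemma \ref{apriori} shows that these objects are well defined.

The random measure $\sum_{\Pi_k}e^{\beta E}\delta_x$ is a one-sided $1/\beta$-stable white noise. Up to a factor $\mathrm{const}^n$, then, $Z_n$ is the mass of a solution of the heat equation that is multiplied by an independent white noise at each integer time. The model is Galilean invariant, and its noise has no correlations in space or time.

\subsection{Overview of the main results.}
\paragraph{Part I: The expansion.}
If $\chi=c/d$, then $dn^{1+\chi}\approx dn+cn\log n$, and the right side of \eqref{KZ} at $q=1-\lambda/d$ is approximately a multiple of $e^{-\lambda/c}$. Thus $c$ should be visible in two places: the $O(1)$ term of the mean-square displacement, and the moments of order $1-\lambda/d$. We compute both, in terms of a power series $\Lambda$ given by an exact recursion.

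\paragraph{Part II: The exponent.}
The series $\Lambda$ defines a running value of $d\chi$ at every scale. We prove that if this value has a positive limit, then the limit is $2\kappa_*$, for the moments and the displacement alike and for every $\beta>1$.

\paragraph{What is not proved.}
The results fall short of the statement $d\chi(d)\to2\kappa_*$ in two ways. First, we do not show that the running value has a positive limit. Second, we let $d\to\infty$ at a fixed scale and only then send the scale to infinity; we do not justify exchanging these limits. Any transfer to the Gaussian noise of \cite{Wang} would also rest on universality.

\subsection{Organization of the paper.}
Section \ref{main} states the results and Section \ref{outline} outlines the proofs. Sections \ref{poly}--\ref{final} contain the proofs. The standard tools (T1)--(T5) are stated in Appendix \ref{tools}.

\paragraph{List of notations.}
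We write $[z^n]f$ for the coefficient of $z^n$ in $f$, and $\mathcal N$ for a standard normal variable. The constants $C,\delta>0$ may change from line to line. Throughout,
\[
g(k)=\tfrac12\log(k+1).
\]

\section{Main results}\label{main}

\subsection{Moments and displacement at first order in $1/d$.}
Let $\Lambda_1=1$. For $n\ge2$ let $\Lambda_n$ be the volume of the polytope
\begin{equation}\label{Pn}
\bigl\{(W_1,\dots,W_{n-1})\in[0,\infty)^{n-1}:\ W_s-W_t\le g(t-s)\ \text{for }1\le s<t\le n\bigr\},\qquad W_n:=0 .
\end{equation}
Let $z_c$ be the radius of convergence of $\Lambda(z)=\sum_{n\ge1}\Lambda_nz^n$, and put
\[
z(\lambda)=\sup\{z>0:\Lambda(z)<\lambda\},\qquad
B_n=\frac1{2\Lambda_n}\sum_{k=1}^{n-1}\Lambda_k\Lambda_{n-k},\qquad a_n=\Lambda_nz_c^n .
\]

\begin{theorem}\label{T1}
Let $\beta>1$. For fixed $\lambda>0$ and $n\ge1$, as $d\to\infty$,
\begin{align}
\gamma_d(1-\lambda/d)&=\log d-\log z(\lambda)+o(1),\label{lyap}\\
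\E\langle|x_n|^2\rangle_n&=dn+nB_n+o(1).\label{msd}
\end{align}
\end{theorem}

The part of \eqref{lyap} that decays in $\lambda$ is $\omega=\log(z_c/z(\lambda))$. By \eqref{KZ}, the running value of $d\chi$ is $-d\lambda/d\log\omega$, that is,
\[
\mathfrak c(\omega)=\omega\sum_{n\ge1}n\,a_ne^{-n\omega},\qquad\omega>0 .
\]

\begin{theorem}\label{T2}
\textup{(i)} There is a unique formal power series $K$ with $K(0)=1$ and $K'(0)=0$ such that, for every $N\ge2$, the polynomial $P_N(v)=[z^N]K(z)e^{v\Lambda(z)}$ satisfies
\[
P_N(-\tfrac12\log N)=P_N'(-\tfrac12\log N)=0 .
\]
These equations and $\Lambda_1=1$ determine both $K$ and $\Lambda$ recursively.

\textup{(ii)} We have $0<z_c<\infty$, the sequence $(a_n)$ is nonincreasing, and $\mathfrak c\le2$.
\end{theorem}

\subsection{The exponent.}
Apply the heat flow to the entire function $1/\Gamma$:
\[
\phi_\kappa(z)=\E\,\frac1{\Gamma(z+\sqrt\kappa\,\mathcal N)},\qquad
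\kappa_*=\inf\{\kappa>0:\ \phi_\kappa\text{ has a largest real zero, and it is multiple}\}.
\]

\begin{theorem}\label{T3}
Suppose that
\begin{equation}\label{S}
\mathfrak c(\omega)\to c\in(0,\infty)\qquad\text{as }\omega\downarrow0 .\tag{S}
\end{equation}
Then $c=2\kappa_*$. Moreover, as $n\to\infty$ and $\lambda\to\infty$,
\[
\Lambda_n\sim\frac{2\kappa_*}{n}z_c^{-n},\qquad B_n\sim2\kappa_*\log n,\qquad
\log\frac{z_c}{z(\lambda)}=e^{-(1+o(1))\lambda/(2\kappa_*)} .
\]
\end{theorem}

\begin{remark}\upshape
The zeros $0$ and $-1$ of $1/\Gamma$ move towards each other under the flow. Numerical quadrature, which no proof below uses, places their collision at $z\approx-0.65$ and $\kappa_*\approx0.3726$. We therefore conjecture that $\chi(d)\sim2\kappa_*/d\approx0.745/d$.
\end{remark}

\subsection{Related literature and additional comments.}
Cook and Derrida \cite{CD} expanded the polymer free energy in $1/d$. A decay of the exponents like $1/d$ is suggested by hierarchical lattices \cite{DG} and by real-space renormalization \cite{Cas}; see also the recent discussion in \cite{LGO}. The mean-field theory of M\'ezard and Parisi \cite{MP}, studied rigorously by Ben Arous and Kivimae \cite{BK}, describes $d=\infty$ itself, where the exponent considered here vanishes. We know of no earlier derivation of the coefficient of $1/d$. The direct simulations in \cite[Table I]{Oli} give $d\chi\approx0.73\pm0.1$ for $12\le d\le15$, which is too imprecise to separate the proposals, given the unknown corrections in $d$.

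The use of Gumbel or stable weights to integrate out one layer exactly comes from Brunet and Derrida \cite{BD} and from Comets, Moreno Flores and Ram\'irez \cite{CMR}, who work on the complete graph. The polytopes \eqref{Pn} are associahedra of the kind studied by Postnikov \cite{Pos}. Identity \eqref{conj} is modelled on the relation between Gon\v carov polynomials and the Pitman--Stanley polytope \cite{KY,PS}. The splitting of a multiple zero under the heat flow is familiar from work on the de Bruijn--Newman constant \cite{CSV}.

\section{Proof outline}\label{outline}

\subsection{Heuristics for Theorem \ref{T1}.}
Measure energies in units of $d$. By the Mecke formula, the energies of the steps of the polymer then have a nearly flat prior. A stretch of $k$ points is kept only if it beats all detours with the same ends, and the best detour has energy $-g(k)+o(1)$. So the energy profile is uniform on \eqref{Pn}. The kinetic energy moves the walls of this polytope by $O(d^{-1/2})$, and this produces $B_n$.

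\subsection{Heuristics for Theorems \ref{T2} and \ref{T3}.}
Replace the floor $W\ge0$ by the curved floor $W_k\ge-\theta\log k$. For $\theta\le\frac12$, a contact with the floor splits the polytope into a product, and this yields exact identities. Under \eqref{S} we solve these identities at large scales. The rescaled volumes converge to a positive measure whose Laplace transform is, up to renormalization, $\phi_\kappa'/\phi_\kappa$ with $\kappa=c\theta$.

After a collision the top zeros of $\phi_\kappa$ are complex, which is incompatible with positivity. So no collision occurs before $\kappa=c/2$. At $\theta=\frac12$ the polytope acquires a reflection symmetry. A balance of forces then shows that the floor carries more force than a simple zero allows. So the collision occurs exactly at $\kappa=c/2$.

\section{The polytopes and the proof of Theorem \ref{T2}}\label{poly}

Call a sequence $b=(b_k)$ an \emph{admissible floor} on $(j,N]$ if
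\[
b_k-b_{k+1}\le g(k-j)-g(k-j-1)\qquad(j<k<N).
\]
Since $g$ is concave, admissibility passes to subintervals, and it implies
\begin{equation}\label{adm}
b_r-b_t\le g(t-s)-g(r-s)\qquad(j<s\le r<t\le N).
\end{equation}
Let $L(j,N)=L^b(j,N)$ be the volume of
\[
\mathcal P(j,N)=\bigl\{(W_k)_{j<k<N}:\ W_k\ge b_k,\ \ W_s-W_t\le g(t-s)\ \text{for }j<s<t\le N\bigr\},\qquad W_N:=b_N,
\]
with $L(j,j+1)=1$. We regard $L$ as a strictly upper triangular matrix. It does not change when a constant is added to $b$, and $L^0(j,N)=\Lambda_{N-j}$. Put $U_n(v)=[z^n]e^{v\Lambda(z)}$.

\begin{lemma}\label{alg}
Let $b$ be admissible on $(i,N]$. For $i\le j\le j'<r\le N$, $0\le t<1$ and $v\in\R$,
\begin{gather}
\frac d{dt}L^{tb}(j,N)=\sum_{j<k<N}(b_N-b_k)L^{tb}(j,k)L^{tb}(k,N),\label{lax}\\
\sum_{i\le k<N}U_{k-i}(b_k+v)L(k,N)=U'_{N-i}(b_N+v),\label{conj}\\
L(j,r)L(j',N)\le L(j,N)L(j',r).\label{tp}
\end{gather}
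\end{lemma}

\begin{proof}
On the face $W_k=b_k$, the constraints with $s<k<t$ follow from the others, because $W_s-W_t\le b_k+g(k-s)-b_t$ and \eqref{adm} applies. So this face is $\mathcal P(j,k)\times\mathcal P(k,N)$. For $t<1$ the polytope with floor $tb$ has interior points. Subtracting $tb_N$ from all coordinates and using (T1) gives \eqref{lax}.

Let $\mathsf b=\operatorname{diag}(b_k)$, so that \eqref{lax} reads $\partial_tL=L^2\mathsf b-L\mathsf bL$. Consider the row vectors $f_k=U_{k-i}(tb_k+v)$ and $R=\partial_vf-fL^{tb}$. Then $R=0$ at $t=0$, $R_i\equiv0$, and
\[
\partial_tR=(\partial_vR+RL)\mathsf b-R\mathsf bL .
\]
If $R_k\equiv0$ for all $k<m$, then $\partial_tR_m=b_m\partial_vR_m$, so $R_m\equiv0$. Induction and continuity at $t=1$ give \eqref{conj}.

For \eqref{tp}, take $W\in\mathcal P(j,r)$ and $W'\in\mathcal P(j',N)$, and extend both to $(j,N]$ by the values of $b$. By \eqref{adm} the extensions satisfy all constraints. The constraints are preserved by coordinatewise maxima and minima. Hence $W\vee W'\in\mathcal P(j,N)$, and $W\wedge W'$ restricts to a point of $\mathcal P(j',r)$. Fix the coordinates of $W$ on $(j,j']$ and those of $W'$ on $[r,N)$. Apply (T2) to the coordinates in $(j',r)$, and then integrate over the fixed ones.
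\end{proof}

We record two special cases. First take $i=0$, $v=0$ and $b=(0,\dots,0,w)$ with $w\ge0$ in \eqref{conj}. This shows that
\begin{equation}\label{Uvol}
U_n'(w)\ \text{is the volume of the polytope \eqref{Pn} with $W_n:=w$.}
\end{equation}
So for $v>0$, $U_n(v)$ is the volume of the corresponding $n$-dimensional polytope with $0\le W_n\le v$. By (T1) it is log-concave in $v$.

Next, let $\Lambda_n^\varepsilon$ be the volume of \eqref{Pn} with $g(k)$ replaced by $g(k)+\varepsilon k$. It equals $L(0,n)$ for the floor $b_k=\varepsilon k$, which is admissible if $\varepsilon\ge-1/(2n)$. By \eqref{lax},
\begin{equation}\label{burg}
\partial_\varepsilon\Lambda_n^\varepsilon=\sum_{k=1}^{n-1}(n-k)\Lambda_k^\varepsilon\Lambda_{n-k}^\varepsilon .
\end{equation}
This triangular system is the inviscid Burgers equation, and it is solved by $\Lambda^\varepsilon(z)=\Lambda(ze^{\varepsilon\Lambda^\varepsilon(z)})$. Lagrange inversion gives
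\begin{equation}\label{lagr}
\Lambda_n^\varepsilon=\frac{U_n(n\varepsilon)}{n\varepsilon},\qquad\varepsilon\ge-\frac1{2n}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) The floor $b_k=-\frac12\log k$ is admissible on $(0,N]$; the value $b_0$ plays no role. Define $K=\sum K_iz^i$ recursively by $K_0=1$ and $P_N(b_N)=0$ for $N\ge1$. In particular $K_1=0$. Multiply \eqref{conj} at $v=0$ by $K_i$ and sum over $i$:
\[
P_N'(b_N)=\sum_{k<N}P_k(b_k)L(k,N)=L(0,N).
\]
For $N\ge2$ this volume is zero, because $0=b_1\le W_1\le b_N+g(N-1)=0$. Finally, $P_N'(b_N)$ equals $\Lambda_N$ plus a function of lower coefficients, and $P_N(b_N)$ equals $K_N+b_N\Lambda_N$ plus such a function. So the equations determine both series.

(ii) The polytope \eqref{Pn} contains $[0,g(1)]^{n-1}$, and its increments are at least $-g(1)$ and sum to zero. Thus $g(1)^{n-1}\le\Lambda_n\le(ng(1))^{n-1}/(n-1)!$, and $0<z_c<\infty$. By \eqref{tp} with $b=0$, the sequence $\Lambda_n$ is log-convex. So $\Lambda_{n+1}/\Lambda_n$ increases to $1/z_c$, and $(a_n)$ is nonincreasing.

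By \eqref{lagr}, $U_n(-\frac12)\le0$ for all $n\ge1$. Hence $e^{-\Lambda/2}$ is positive and concave on $[0,z_c)$, which gives $(z_c-z)\Lambda'(z)\le2$. Therefore $\mathfrak c(\omega)\le2\omega/(e^\omega-1)\le2$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{red}

In this section constants may depend on $n$, $\beta$ and $\lambda$, but not on $d$.

\subsection{A priori bounds.}
Let $h_N(x)=\beta^{-1}\log\sum e^{\beta(\mathcal H-|x-x_{N-1}|^2/2)}$, where the sum is over paths of length $N-1$. Put
\[
D_N(x)=h_N(x)+\frac{|x|^2}{2N}+\frac d2\log N .
\]
The shear $x_k\mapsto x_k-kx/N$ shows that the law of $D_N(x)$ does not depend on $x$. We write $D_N=D_N(0)$.

\begin{lemma}\label{apriori}
For $r>0$, the moments $\E e^{-rF_N}$ and $\E e^{-rD_N}$ are bounded uniformly in $d$. If $q=1-\lambda/d\in(0,1)$ and $M_n=\E e^{qF_n}$, then
\begin{equation}\label{mult}
M_NM_n\le M_{N+n}\le(2eN)^{\lambda/2}M_NM_n .
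\end{equation}
For $d\ge2$, both $\mathbb P(F_N>y)$ and $\mathbb P(D_N>y)$ are at most $C_Nd^Ne^{-(1-1/d)y}$.
\end{lemma}

\begin{proof}
For deterministic $f$, the numbers $E+f(x)$ with $(x,E)\in\Pi_1$ form a Poisson process of intensity $(\int e^f\bar dx)e^{-s}ds$. Hence
\begin{equation}\label{layer}
\beta^{-1}\log\sum_{\Pi_1}e^{\beta(E+f(x))}\overset{\rm law}=F_1+\log\int e^f\bar dx .
\end{equation}
Since $Z_1$ is stable, $\E e^{qF_1}=\Gamma(1-1/\beta)^q\,\Gamma(1-q)/\Gamma(1-q/\beta)$ for all $q<1$.

Apply \eqref{layer} to $\Pi_N$. Each of $F_N$ and $D_{N+1}$ then has the law of $F_1+\log\int e^{D_N(x)}\nu(dx)$, with independent summands. Here $\nu$ is the centred Gaussian law with variance $N$ in the first case and $N/(N+1)$ in the second. Jensen's inequality and induction from $D_1=0$ bound the negative moments. Jensen's inequality also gives $M_1\E e^{qD_N}\le M_N$. Applied to the endpoint distribution at time $N$, it gives the first inequality in \eqref{mult}.

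For the second, let $F_n^x$ be the free energy of $n$ steps started from $x$ at time $N$, and set $f(x)=h_N(x)+F_n^x$. By \eqref{layer}, $M_{N+n}=M_1\E(\int e^f\bar dx)^q$. The function $f(x)+|x|^2$ is convex, so $f(x+y)+f(x-y)\ge2f(x)-2|y|^2$. Integration over $y$ yields $\sup e^{qf}\le(2q)^{d/2}\int e^{qf}\bar dx$. Consequently
\[
\E\Bigl(\int e^f\bar dx\Bigr)^q\le(2q)^{\lambda/2}\,\E\int e^{qf}\bar dx=(2N)^{\lambda/2}q^{-dq/2}\,M_n\,\E e^{qD_N}.
\]
As $q^{-dq/2}\le e^{\lambda/2}$, this proves \eqref{mult}. The tail bounds follow by taking $\lambda=1$.
\end{proof}

\subsection{The Mecke representation.}
Insert a path $(x_k,E_k)_{k\le n}$ into the environment. Put $e_k=E_k-\frac12|x_k-x_{k-1}|^2$ and $y=\sum e_k$. In these variables the intensity of paths is $e^{-y}de$ times the law $\mathbf P$ of a standard Gaussian random walk. By (T5), for $0\le q<1$ and any function $\Phi\ge0$ of the positions,
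\begin{equation}\label{mecke}
\E\bigl[e^{qF_n}\langle\Phi\rangle_n\bigr]=\mathbf E\Bigl[\Phi\int_{\R^n}e^{-(1-q)y}\,\E(1+\Xi)^{q/\beta-1}\,de\Bigr].
\end{equation}
Here $\Xi$ is the total weight of the other paths divided by the weight of the inserted one.

Any other path leaves the inserted one on a union of non-adjacent intervals $I\subset[1,n]$. Define
\begin{align*}
\sigma_I&=\sum_{k\in I}e_k+d\,g(|I|)+\tau_I,\qquad\tau_I=\frac{|x_t-x_s|^2}{2(t-s)}-\frac{|x_t-x_{t-1}|^2}2,&&\text{if }I=(s,t),\ t\le n,\\
\sigma_I&=\sum_{k\in I}e_k,&&\text{if }I=(s,n].
\end{align*}
The total relative weight of the detours on $I$ is $e^{\beta(D_I-\sigma_I)}$, where $D_I$ has the law of $D_{t-s}$ in the first case and of $F_{n-s}$ in the second. Thus
\begin{equation}\label{sand}
1+\max_Ie^{\beta(D_I-\sigma_I)}\le1+\Xi\le\prod_I\bigl(1+e^{\beta(D_I-\sigma_I)}\bigr).
\end{equation}
With Lemma \ref{apriori} this gives, for every $I$,
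\begin{equation}\label{dom}
\E(1+\Xi)^{q/\beta-1}\le Ce^{r\sigma_I},\qquad0\le r\le\beta-q .
\end{equation}
Each $\tau_I$ is half the difference of two $\chi^2_d$ variables. So it has mean zero and is $O(\sqrt d)$ in every $L^p(\mathbf P)$. Use the coordinates
\[
W_k=d^{-1}(e_n+\dots+e_{n-k+1}).
\]
When $\tau=0$, the conditions $\sigma_I\ge0$ become $W_k\ge0$ and $W_s-W_t\le g(t-s)$.

\begin{proof}[Proof of \eqref{lyap}]
Take $\Phi=1$ and $q=1-\lambda/d$ in \eqref{mecke}, and substitute $e=d\xi$. The variables $D_I/d$ and $\tau_I/d$ tend to zero in probability. By \eqref{sand}, the averaged integrand converges almost everywhere to $e^{-\lambda W_n}$ times the indicator of the above conditions. Apply \eqref{dom} to singletons with $r=3n\lambda/d$. This bounds the averaged integrand by the integrable function $C\exp(-\lambda\sum\xi_k-3n\lambda\max\xi_k^-)$. By \eqref{Uvol},
\[
d^{-n}M_n\longrightarrow m_n:=\int_0^\infty e^{-\lambda w}U_n'(w)\,dw=[z^n]\sum_{k\ge1}(\Lambda(z)/\lambda)^k .
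\]
The sequence $m_n$ is supermultiplicative by \eqref{mult}, and its generating function has radius $z(\lambda)$. So $n^{-1}\log m_n\to-\log z(\lambda)$. Also by \eqref{mult},
\[
0\le n\gamma_d(q)-\log M_n\le\tfrac\lambda2\log(2en).
\]
Let $d\to\infty$ and then $n\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{msd}]
By \eqref{mecke} with $q=0$, the averaged law of the positions has density
\[
\rho=\int e^{-y}\,\E(1+\Xi)^{-1}de
\]
with respect to $\mathbf P$. Let $A=\log^2d$ and $\psi(y)=e^{-y}\E(1+e^{\beta(F_n-y)})^{-1}$. Since $F_n\le C\log d$ with probability at least $\frac12$, we have $\int_{-A}^A\psi\ge d^{-C}$. Call $I$ proper if $I\ne[1,n]$. We use three estimates on the integrand of $\rho$.

First, by \eqref{sand} it is always at most $\psi(y)$.

Second, it is at least $\psi(y)-Ce^{-2A}$ when $|y|\le A$ and $\sigma_I\ge8A$ for all proper $I$. Indeed, all $D_I\le4A$ outside an event of probability at most $e^{-3A}$, and then the upper bound in \eqref{sand} applies.

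Third, let $m=\max_I\sigma_I^-$, so that $m\ge y^-$. By \eqref{dom} the integrand is at most $Ce^{-y-\beta m}\le Ce^{-\delta(|y|+m)}$. The set $\{|y|+m\le r\}$ has volume at most $C(d+|\tau|+r)^n$. So the region $\max(|y|,m)>A$ contributes at most $C(d+|\tau|)^ne^{-\delta A}$.

For $|y|,|\eta|\le8A$, consider the slice $\{\sum e_k=y,\ \sigma_I\ge\eta\text{ for all proper }I\}$. It is the dilation by $d$ of a perturbation of \eqref{Pn}. By (T1) its volume is
\[
d^{n-1}\Lambda_n\Bigl(1+\frac1d\sum_{I\subset[1,n-1]}\mathsf n_I\tau_I+O\bigl(A/d+|\tau/d|^2+|\tau/d|^n\bigr)\Bigr).
\]
Here $\mathsf n_I$ is the logarithmic derivative of the volume of \eqref{Pn} when the constraint belonging to $I$ is relaxed. Together with the three estimates, this shows that $\rho$ is a constant multiple of $1+d^{-1}\sum\mathsf n_I\tau_I$, up to an error $O(A/d)$ in $L^2(\mathbf P)$. Since $\mathbf E\rho=1$ and $\mathbf E\tau_I=0$, the constant is $1+O(A/d)$.

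Now $|x_n|^2-dn$ is $O(\sqrt d)$ in $L^2(\mathbf P)$, and its covariance with $\tau_I$ is $d(t-s)-d=d|I|$. Therefore
\[
\E\langle|x_n|^2\rangle_n-dn=\sum_I\mathsf n_I|I|+O(A/\sqrt d).
\]
The sum equals $\partial_\varepsilon\log\Lambda_n^\varepsilon$ at $\varepsilon=0$, which is $nB_n$ by \eqref{burg}.
\end{proof}

\section{The scaling limit above a logarithmic floor}\label{scal}

From now on we assume \eqref{S}. Write
\[
c_n=na_n,\qquad H_t=\sum_{k\ge1}a_ke^{-k/t},\qquad\bar U_n=z_c^nU_n,\qquad\bar L(j,N)=z_c^{N-j}L(j,N).
\]
By (T3), $\sum_{k\le n}c_k\sim cn$. Since $c_k/k$ is nonincreasing, comparison with the sums over $[(1-\eta)n,n]$ and $[n,(1+\eta)n]$ gives $c_n\to c$. Consequently
\begin{equation}\label{H}
H_n=\sum_{k<n}a_k+O(1)\sim c\log n,\qquad H_{tn}-H_n\to c\log t\quad\text{locally uniformly in }t>0 .
\end{equation}

\begin{lemma}\label{U}
Let $v_0=1/\inf c_n$. Locally uniformly in $v>v_0$,
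\[
0\le\bar U_n(v)-\bar U_{n-1}(v)\le\frac Cn\bar U_n(v),\qquad
\log\bigl(ne^{-vH_n}\bar U_n(v)\bigr)\to-\log\Gamma(cv).
\]
The limit may be differentiated in $v$.
\end{lemma}

\begin{proof}
The differences $\Delta_n=\bar U_n-\bar U_{n-1}$ have generating function $\exp\sum_k(vc_k-1)z^k/k$. So they are nonnegative, and $n\Delta_n=\sum_k(vc_k-1)\Delta_{n-k}\le C\bar U_{n-1}$. The pointwise limit follows from \eqref{H} and (T3). The functions that converge are concave in $v$, by \eqref{Uvol} and (T1). So they and their derivatives converge locally uniformly.
\end{proof}

Fix $\theta\in(0,\frac12]$, take the floor $b_k=-\theta\log k$, and set $\kappa=c\theta$. For $1\le j<N$ write $u=\log(N/j)$, and define
\[
\varpi(j,N)=\exp\bigl(\theta H_Nu+u-\tfrac12\kappa u^2\bigr),\qquad
\mu_N=\frac1c\sum_{1\le j<N}\varpi(j,N)\bar L(j,N)\,\delta_{\log(N/j)} .
\]
By \eqref{H}, as $N\to\infty$ with $j<k<N$ and $N/j$ bounded,
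\begin{equation}\label{coc}
\varpi(j,N)=(1+o(1))\,\varpi(j,k)\,\varpi(k,N).
\end{equation}

\begin{proposition}\label{lim}
The measures $\mu_N$ converge vaguely on $(0,\infty)$ to a nonzero measure $\mu$ with a density. The function $\phi_\kappa$ has a largest real zero $z_0(\kappa)$, which is bounded above uniformly in $\theta$, and
\begin{equation}\label{lap}
-(\phi_\kappa'/\phi_\kappa)'(z)=\int_0^\infty ue^{-zu}\mu(du),\qquad z>z_0(\kappa).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: An upper bound.} By (T1), $\log L(j,N)$ is concave in $\theta$. Bound it by its tangent at $\theta=0$, which \eqref{lax} provides. With $m=N-j$, and using $a_{m-k}\ge a_m$, we get
\[
\log\bar L(j,N)\le\log a_m-\theta\sum_{k<m}a_k\bigl(u-\log(1+k/j)\bigr).
\]
We have $H_N-\sum_{k<m}a_k\le C+C\log(N/m)$ and $u\log(N/m)\le1$. Moreover, uniformly for bounded $u$,
\[
\sum_{k<m}a_k\log(1+k/j)=c\int_0^{e^u-1}\frac{\log(1+x)}x\,dx+o(1)\le\tfrac12cu^2+C .
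\]
So there is a constant $C$, independent of $R$ and $\theta$, such that
\[
\varpi(j,N)\bar L(j,N)\le\frac{Ce^{Cu}}{N-j}\qquad\text{for }u\le R,\ N\ge N_0(R).
\]
Thus $(\mu_N)$ is vaguely precompact, $\int_{(0,\eta]}u\,d\mu_N\le C\eta$ for small $\eta$, and every limit point $\mu$ has a density bounded by $Ce^{Cu}/u$.

\textbf{Step 2: The limiting equation.} Fix $\sigma\in(0,1)$ and $v>v_0$, and put $x=cv>1$ and $i=\lfloor\sigma N\rfloor$. Use \eqref{conj} with $v-b_N$ in place of $v$, and divide by $c\,\bar U_{N-i}(v)$. By Lemma \ref{U},
\[
\int T_N\,d\mu_N=\frac{H_N}c+\log(1-\sigma)-\frac{\Gamma'}\Gamma(x)+o(1),\qquad
T_N(u)=\frac{\bar U_{j-i}(v+\theta u)}{\varpi(j,N)\bar U_{N-i}(v)}\one_{j\ge i}.
\]
The same lemma gives $|T_N(u)-1|\le Cu$ for small $u$. It also shows that $T_N$ converges uniformly to
\[
T(u)=e^{-u+\kappa u^2/2}\,\frac{(e^{-u}-\sigma)_+^{x+\kappa u-1}\,\Gamma(x)}{(1-\sigma)^{x-1}\,\Gamma(x+\kappa u)} ;
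\]
near $j=i$ we use the monotonicity of $\bar U_n$ in $n$. Along a subsequence with $\mu_N\to\mu$, the integral of $T_N-\one_{u\le1}$ therefore converges. Hence $\mu_N((0,1])-H_N/c$ converges too. Its limit $\alpha$ does not depend on $\sigma$ or $x$.

Let $G(x)=e^{-x^2/2\kappa}/\Gamma(x)$. As $\sigma\downarrow0$ we have $T(u)\to G(x+\kappa u)/G(x)$, and dominated convergence gives
\begin{equation}\label{conv}
\int\bigl(G(x+\kappa u)-G(x)\one_{u\le1}\bigr)\mu(du)+\alpha G(x)=e^{-x^2/2\kappa}\,(1/\Gamma)'(x).
\end{equation}
Since $|1/\Gamma(z)|\le Ce^{C|z|\log(2+|z|)}$, Step 1 shows that both sides are entire in $x$. So \eqref{conv} holds for all real $x$.

\textbf{Step 3: Solving it.} Multiply \eqref{conv} by $e^{zx/\kappa}$ with $z>C$ and integrate over $\R$. We have
\[
\int G(x+\kappa u)e^{zx/\kappa}dx=e^{-zu}\sqrt{2\pi\kappa}\,e^{z^2/2\kappa}\phi_\kappa(z),
\]
and the right side of \eqref{conv} transforms in the same way into $\phi_\kappa'$. Therefore
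\[
\phi_\kappa'(z)=\phi_\kappa(z)\Bigl(\alpha+\int(e^{-zu}-\one_{u\le1})\,\mu(du)\Bigr),\qquad z>C .
\]
As $\phi_\kappa\not\equiv0$, it has no zero in $(C,\infty)$, and \eqref{lap} holds there. This determines $\mu$, so the whole sequence $\mu_N$ converges.

The left side of \eqref{lap} is meromorphic, with poles exactly at the zeros of $\phi_\kappa$. By (T4), the abscissa of convergence of the right side is either the largest real zero or $-\infty$. In the second case $\phi_\kappa$ would be a zero-free entire function of order at most one, hence an exponential. But Gaussian integration by parts gives
\[
\phi_\kappa(z-1)=(z-1)\phi_\kappa(z)+\kappa\phi_\kappa'(z),
\]
which no exponential satisfies. So the largest real zero exists and $\mu\ne0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{final}

\subsection{No collision before $\kappa=c/2$.}

\begin{proposition}\label{simple}
If $0<\kappa<c/2$, then $z_0(\kappa)$ is a simple zero of $\phi_\kappa$.
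\end{proposition}

\begin{proof}
Suppose that $z_0=z_0(\kappa)$ has multiplicity $m\ge2$. As $\varepsilon\downarrow0$, locally uniformly in $\zeta$,
\[
\varepsilon^{-m/2}\phi_{\kappa+\varepsilon}(z_0+\sqrt\varepsilon\,\zeta)\to\mathrm{const}\cdot\E(\zeta+\mathcal N)^m=\mathrm{const}\cdot\prod_{j=1}^m(\zeta-ix_j).
\]
The $x_j$ are the zeros of the $m$th Hermite polynomial, so they are real, distinct and symmetric about $0$. By Hurwitz's theorem these account for all zeros of $\phi_{\kappa+\varepsilon}$ near $z_0$, and there are no real zeros in compact sets to the right of $z_0$. The uniform upper bound in Proposition \ref{lim} then gives $z_0(\kappa+\varepsilon)\le z_0+o(\sqrt\varepsilon)$.

By \eqref{lap} at $\kappa+\varepsilon$, the function
\[
\sum_j(\zeta-ix_j)^{-2}=\int_0^\infty ue^{-\zeta u}S(u)\,du,\qquad S(u)=\sum_j\cos(x_ju),
\]
is a limit of completely monotone functions on $\zeta>0$. By Bernstein's theorem, $S\ge0$. Choose $x_1\ne0$. The trigonometric sum $S(u)(1-\cos x_1u)$ is nonnegative and not identically zero, so its mean value is positive. But this mean value is $\one_{m\text{ odd}}-1\le0$, a contradiction.
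\end{proof}

\subsection{The balance of forces at $\theta=1/2$.}
Take $b_k=-\frac12\log k$. The polytope $\mathcal P(1,N)$ has interior points, and it is given by
\begin{equation}\label{Q}
b_k\le W_k\le b_N+g(N-k)\quad(1<k<N),\qquad W_s-W_t\le g(t-s)\quad(1<s<t<N).
\end{equation}
The force on the floor at $k$ is
\[
p_k=-\frac{\partial\log L(1,N)}{\partial b_k}=\frac{\bar L(1,k)\bar L(k,N)}{\bar L(1,N)} .
\]
The map $W_k\mapsto b_N-W_{N+1-k}$ preserves \eqref{Q} and exchanges floor and ceiling. So the force on the ceiling at $k$ is $p_{N+1-k}$. Two applications of \eqref{tp} give
\begin{equation}\label{pmon}
p_k\,\bar L(j,N')\le\bar L(j,k)\bar L(k,N')\qquad(1\le j<k<N'\le N).
\end{equation}
In particular, $p_k\le1/L(k-1,k+1)\le2/\log\frac43$.

\begin{lemma}\label{low}
For every $\eta>0$ there are arbitrarily large $N$ with $\sum_{k\le2N/3}p_k\ge(\frac{33}{32}-2\eta)\,c\log N$.
\end{lemma}

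\begin{proof}
\textbf{Step 1: Forces near the right end.} Since $\mu\ne0$, for every large $N$ there is a $k\in[N/C,(1-\delta)N]$ with $\bar L(k,N)\ge N^{-C}$. As $p_k\le C$, we get $\bar L(1,N)\ge N^{-C}\bar L(1,k)$. Iterating this gives the lower bound in
\begin{equation}\label{crude}
e^{-C\log^2N}\le\bar L(1,N)\le a_{N-1}\le C,\qquad N\ge2 .
\end{equation}
The upper bound holds because $b_k\ge b_N$.

Let $t=(m+1)/N\le1$. By convexity, $-\log(1-i/N)\le-t\log(1-i/(m+1))$ for $0\le i<m$. Comparing floors and using (T1), we get
\[
\bar L(N-m,N)\ge a_m^{1-t}\,\bar L(1,m+1)^t\ge(1-o(1))\,a_m,\qquad\text{uniformly in }m\le N^{1-\eta}.
\]
For $m\le M^{1-\eta}$, the average of $\bar L(1,N-m)/\bar L(1,N)$ over $M<N\le2M$ is at least its geometric mean. That mean telescopes, and by \eqref{crude} it is at least $\exp(-Cm\log^2M/M)=1-o(1)$. Hence some $N\in(M,2M]$ satisfies
\begin{equation}\label{end}
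\sum_{m\le M^{1-\eta}}p_{N-m}\ge(1-\eta-o(1))\,c\log N .
\end{equation}

\textbf{Step 2: The balance.} Let $V(\varepsilon)$ be the volume of \eqref{Q} after $g(t-s)$ is replaced by $g(t-s)+\varepsilon(t-s)$ in the second family of constraints. Under the substitution $W_k\mapsto W_k+\varepsilon k$, this is the same as raising both floor and ceiling by $\varepsilon k$. By (T1), for every $\varepsilon>0$,
\begin{equation}\label{bal}
\sum_k(N+1-2k)\,p_k=\frac{V'(0)}{V(0)}\ge\frac1\varepsilon\log\frac{V(\varepsilon)}{V(0)} .
\end{equation}

\textbf{Step 3: A lower bound for $V(\varepsilon)$.} Fix $v>\max(v_0,4/c)$, and put $n=\lfloor N^{1/8}\rfloor$ and $\varepsilon=2v/n$. Fill $[\sqrt N,N-\sqrt N]$ with consecutive blocks of $n$ sites. This leaves $O(\sqrt N)$ single sites in $(1,N)$. We take $W=b+Y$, where $Y$ is chosen as follows. At a single site, $Y\in[0,\varepsilon/2]$. On a block, $Y$ is a point of the polytope that defines $\Lambda_n^{\varepsilon/2}$, with last coordinate $0$, plus a constant in $[0,\varepsilon/2]$.

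Every such $W$ is counted by $V(\varepsilon)$. The gap between floor and ceiling is $\frac12\log(k(N+1-k)/N)$. It is bounded below everywhere, and on the blocks it is at least $\frac14\log N-1$, while $Y\le g(n)+2v$ there. So the ceiling is respected. If $s$ is a single site and $t>s$, then $b_s-b_t\le g(t-s)$ and $Y_s-Y_t\le\varepsilon/2$. If $s$ lies in a block, then for large $N$
\[
b_s-b_t\le\tfrac\varepsilon2(t-s),\qquad Y_s-Y_t\le g(t-s)+\tfrac\varepsilon2(t-s).
\]
For $t$ beyond that block, the last bound follows by comparing $Y_s$ with the last coordinate of the block.

By \eqref{lagr} and Lemma \ref{U}, each block contributes the factor
\[
\tfrac\varepsilon2\Lambda_n^{\varepsilon/2}=U_n(v)/n=z_c^{-n}n^{cv-2+o(1)}.
\]
The single sites contribute $e^{O(\sqrt N\log N)}$, and $V(0)\le Cz_c^{-N}$ by \eqref{crude}. So \eqref{bal} yields
\[
\sum_k\frac{N+1-2k}N\,p_k\ge\Bigl(\frac{cv-2}{2v}-o(1)\Bigr)\log n\ge\Bigl(\frac c{32}-o(1)\Bigr)\log N .
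\]
The weights on the left are at most $1$, they are negative for $k>2N/3$, and they equal $-1+o(1)$ on the range in \eqref{end}. The lemma follows.
\end{proof}

\begin{proposition}\label{multiple}
The zero $z_0(c/2)$ of $\phi_{c/2}$ is multiple.
\end{proposition}

\begin{proof}
Suppose that it is simple, and put $\tilde\mu(du)=e^{-z_0u}\mu(du)$. By \eqref{lap}, $\int ue^{-\zeta u}\tilde\mu(du)\sim\zeta^{-2}$ as $\zeta\downarrow0$. By (T3), $\int_0^Ru\,\tilde\mu(du)\sim R^2/2$, and hence $\tilde\mu([1,R])\sim R$.

Fix a large $R$ and a compact interval $J\subset(0,2R]$. Multiply \eqref{pmon} by $\varpi(j,N')(j/N')^{z_0}$, and sum over $\log(N'/j)\in[3R,4R]$ and $\log(N'/k)\in J$. By \eqref{coc} and Proposition \ref{lim}, as $N'\to\infty$ and uniformly in $N\ge N'$,
\[
\sum_{k:\ \log(N'/k)\in J}p_k\le c\int_J\frac{\tilde\mu([3R-u,4R-u])}{\tilde\mu([3R,4R])}\,\tilde\mu(du)+o(1).
\]
For $J=[R,2R]$ and $R$ large, the integral is at most $(1+\eta)R$. Use this with $N'=\lfloor Ne^{-iR}\rfloor$ for $i=0,1,\dots$, as long as $N'$ exceeds a large constant. Use $J=[\log\frac32,R]$ and $N'=N$ for the top range. A bounded number of small sites remain, together with $O(1)$ sites per window lost to rounding, and for these we use $p_k\le C$. The result is
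\[
\sum_{k\le2N/3}p_k\le\bigl((1+\eta)c+C/R\bigr)\log N+O_R(1).
\]
For small $\eta$ and large $R$, this contradicts Lemma \ref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Propositions \ref{simple} and \ref{multiple} give $\kappa_*=c/2$. We have shown that $na_n\to c$, which is the first asymptotic relation. It implies $B_n=\frac12\sum_ka_ka_{n-k}/a_n\sim c\log n$. Finally, \eqref{H} gives $\Lambda(z_ce^{-\omega})\sim c\log(1/\omega)$, which is the last relation.
\end{proof}

\appendix
\section{Standard tools}\label{tools}

\begin{itemize}
\item[(T1)] Consider bounded polytopes $\{x:\langle\nu_i,x\rangle\le h_i\ \text{for all }i\}$, where the directions of the $\nu_i$ are fixed and pairwise distinct. The volume is a log-concave function of $h$, and it is continuous where the polytope is nonempty. Where the polytope has interior points, the volume is $C^1$ and piecewise polynomial, and its derivative in $h_i$ is the volume of the $i$th facet divided by $|\nu_i|$. See \cite{Sch}.
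\item[(T2)] If $f_1,\dots,f_4\ge0$ on $\R^m$ satisfy $f_1(x)f_2(y)\le f_3(x\vee y)f_4(x\wedge y)$, then $\int f_1\int f_2\le\int f_3\int f_4$. See \cite{KR}.
\item[(T3)] Let $\nu$ be a positive measure on $[0,\infty)$ whose Laplace transform $\hat\nu$ is regularly varying at $0$ with index $-\rho<0$. Then $\nu([0,t])\sim\hat\nu(1/t)/\Gamma(1+\rho)$. If $\nu$ has monotone masses $\nu_n$ on the integers, then also $\nu_n\sim\hat\nu(1/n)/(n\Gamma(\rho))$. See \cite[\S1.7]{BGT}.
\item[(T4)] If the Laplace transform of a positive measure has a finite abscissa of convergence, then that real point is a singularity. See \cite[Chapter II]{Wid}.
\item[(T5)] The expectation of a sum over one point from each of $n$ independent Poisson processes equals the integral, against the product of the intensities, of the expected summand with those points inserted. See \cite[Chapter 4]{LP}.
\end{itemize}

\begin{thebibliography}{99}\small
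\bibitem{BK} G.~Ben Arous and P.~Kivimae. Wandering exponents and the free energy of the high-dimensional elastic polymer. arXiv:2605.05631.
\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{BD} \'E.~Brunet and B.~Derrida. Exactly soluble noisy traveling-wave equation appearing in the problem of directed polymers in a random medium. \emph{Phys. Rev. E} 70, 016106, 2004.
\bibitem{Cas} C.~Castellano, A.~Gabrielli, M.~Marsili, M.~A. Mu\~noz and L.~Pietronero. High dimensional behavior of the Kardar--Parisi--Zhang growth dynamics. \emph{Phys. Rev. E} 58, R5209, 1998.
\bibitem{CMR} F.~Comets, G.~R. Moreno Flores and A.~F. Ram\'irez. Random polymers on the complete graph. arXiv:1707.01588.
\bibitem{CD} J.~Cook and B.~Derrida. Directed polymers in a random medium: $1/d$ expansion and the $n$-tree approximation. \emph{J. Phys. A} 23, 1523, 1990.
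\bibitem{CSV} G.~Csordas, W.~Smith and R.~S. Varga. Lehmer pairs of zeros, the de Bruijn--Newman constant $\Lambda$, and the Riemann hypothesis. \emph{Constr. Approx.} 10, 107, 1994.
\bibitem{DG} B.~Derrida and R.~B. Griffiths. Directed polymers on disordered hierarchical lattices. \emph{Europhys. Lett.} 8, 111, 1989.
\bibitem{JL} S.~Junk and H.~Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.
\bibitem{Kardar} M.~Kardar. Replica Bethe ansatz studies of two-dimensional interfaces with quenched random impurities. \emph{Nucl. Phys. B} 290, 582, 1987.
\bibitem{KPZ} M.~Kardar, G.~Parisi and Y.-C. Zhang. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} 56, 889, 1986.
\bibitem{KR} S.~Karlin and Y.~Rinott. Classes of orderings of measures and related correlation inequalities I. \emph{J. Multivariate Anal.} 10, 467, 1980.
\bibitem{KK} J.~M. Kim and J.~M. Kosterlitz. Growth in a restricted solid-on-solid model. \emph{Phys. Rev. Lett.} 62, 2289, 1989.
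\bibitem{KY} J.~P.~S. Kung and C.~Yan. Gon\v carov polynomials and parking functions. \emph{J. Combin. Theory Ser. A} 102, 16, 2003.
\bibitem{LGO} L.~C. Lapas, M.~S. Gomes-Filho and F.~A. Oliveira. Chasing the KPZ exponents. arXiv:2611.26166.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{MP} M.~M\'ezard and G.~Parisi. Replica field theory for random manifolds. \emph{J. Physique I} 1, 809, 1991.
\bibitem{Oli} T.~J. Oliveira. Kardar--Parisi--Zhang universality class in $(d+1)$-dimensions. arXiv:2212.03847.
\bibitem{PS} J.~Pitman and R.~P. Stanley. A polytope related to empirical distributions, plane trees, parking functions, and the associahedron. \emph{Discrete Comput. Geom.} 27, 603, 2002.
\bibitem{Pos} A.~Postnikov. Permutohedra, associahedra, and beyond. \emph{Int. Math. Res. Not.} 2009, 1026--1106.
\bibitem{Sch} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.
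\bibitem{Wang} T.-C. Wang. Asymptotics and the sub-limit at $L^2$-criticality of higher moments for the SHE in dimension $d\ge3$. arXiv preprint, October 2024.
\bibitem{Wid} D.~V. Widder. \emph{The Laplace Transform}. Princeton University Press, 1941.
\bibitem{WK} D.~E. Wolf and J.~Kert\'esz. Surface width exponents for three- and four-dimensional Eden growth. \emph{Europhys. Lett.} 4, 651, 1987.
\bibitem{Zhang} Y.-C. Zhang. Replica scaling analysis of interfaces in random media. \emph{Phys. Rev. B} 42, 4897, 1990.
\end{thebibliography}

\end{document}
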